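\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\dfn}{\mathrel{\mathop:}=}
\newcommand{\mA}{\mathfrak A}
\newcommand{\mB}{\mathfrak B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FO}{\ensuremath{\mathrm{FO}}}
\newcommand{\SOTC}{\ensuremath{\mathrm{SO(TC)}}}
\newcommand{\Dneq}{\ensuremath{\mathrm{Datalog}(\neq)}}
\newcommand{\Dneg}{\ensuremath{\mathrm{Datalog}(\neq,\neg)}}
\newcommand{\EL}{\ensuremath{\exists L^{\omega}_{\infty\omega}}}
\newcommand{\Ex}{\ensuremath{\mathcal E}}
\newcommand{\Exf}{\ensuremath{\mathcal E_{\vee}}}
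\newcommand{\Pos}{\ensuremath{\mathcal P}}
\newcommand{\Q}{\ensuremath{\mathcal Q}}
\newcommand{\Min}{\mathit{Min}}
\newcommand{\Max}{\mathit{Max}}

\title{Monotone first-order queries beyond\\ existential and positive recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A query is monotone if adding facts to a database never removes an answer. On
finite structures, a monotone first-order query may need both negation and
universal quantification. We ask whether recursion can replace either of the
two, and show that it cannot. There is a monotone first-order query, already on
graphs, that is not expressible in Datalog with inequalities and negated input
relations, in existential second-order transitive-closure logic, or in positive
fixed-point logic. The lower bounds extend to the infinitary versions of these
logics. In particular, they answer negatively, in a strong form, the question of
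Rosen and Weinstein whether Datalog with input negation expresses every
first-order sentence preserved under extensions. For that question we also find
the least number of universal quantifiers in a counterexample: one for Datalog,
and two for existential infinitary logic.
\end{abstract}

\section{Introduction}

A Boolean query is \emph{monotone} if it stays true when elements and facts are
added to a structure. Over arbitrary structures, every monotone first-order
(\FO) query can be written without universal quantifiers and without negated
relation symbols. Similarly, universal quantifiers can be removed from sentences
preserved under extensions (\L o\'s--Tarski), and negation from sentences
preserved under surjective homomorphisms (Lyndon). All three statements fail on
finite structures \cite{AG94,Tait,AG87}, whereas the homomorphism preservation
theorem survives \cite{Rossman}. The oldest counterexample suggests that the only
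thing missing is recursion.

\begin{example}[Tait \cite{Tait}]\label{ex:tait}
Let $\upsilon$ be a universal sentence stating that $\leq$ is a linear order, that
$\Min$ and $\Max$ hold at most of its first and last element, respectively, and
that $S$ is contained in its successor relation. The sentence
\[
\neg\upsilon\ \lor\ \forall x\exists y\exists y'\,
\big(\Min(y)\land(\Max(x)\lor S(x,y'))\big)
\]
is preserved under extensions on finite structures and has no existential
equivalent. However, given $\upsilon$, the second disjunct merely says that an
$S$-path leads from $\Min$ to $\Max$. This is a Datalog query.
\end{example}

Rosen and Weinstein \cite{RW} asked whether this is always so. Is every \FO{}
sentence that is preserved under extensions on finite structures expressible in
\Dneg, that is, in Datalog with inequalities and negated input relations? Dawar
and Sankaran \cite{DS} found extension-preserved sentences with arbitrarily many
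necessary quantifier alternations. All of them lie in \Dneg, and the question is
listed there as open.

We consider the version of the problem that is most favourable to a positive
answer. We require the query to be monotone, which is stronger than preservation
under extensions. We also allow it to be rewritten in either of two infinitary
logics with a bounded number of first-order variables. The \emph{existential}
logic \Ex{} has negated atoms and existential second-order quantifiers, but no
universal quantifiers. The \emph{positive} logic \Pos{} has universal
quantifiers, but no negated relation symbols. The answer is still negative.

Our arguments resemble the proof by Ferrarotti, Van den Bussche and Virtema
\cite{FVV} that a purely existential fragment of second-order transitive-closure
logic, \SOTC, collapses to existential \FO. Its key idea is that an existential
formula sees only the quantifier-free types of its witnesses. Relations can
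therefore be patched together from one witness to the next, provided that the
patches agree where they overlap, and the tuples that lie in no witness can be set
at will. In \cite{FVV} a sunflower argument finds witnesses with suitable
overlaps. We are free to build the structure, so we arrange the overlaps directly.
We then use the places that no patch covers to store a certificate that the patches
do not fit together globally. A first-order formula can read this certificate. For
monotone queries it cannot be kept in extra facts, since these might be deleted.
We keep it in the set of positions at which two competing witnesses differ.

\begin{example}\label{ex:hide}
Take four elements $w_0^0,w_0^1,w_1^0,w_1^1$, and record a pair of bits $(t,s)$ as
the tuple $(w_0^{(1-t)s},w_1^{ts})$. The superscripts are not part of the
structure, so a single record reveals nothing. But the records of $(t,s)$ and
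$(1-t,s')$ differ at position $t\in\{0,1\}$ if and only if $s=1$.
\end{example}

Monotone queries outside \Dneq{} have been found in NP \cite{KV}, in polynomial
time \cite{ACY}, and in \Dneg{} \cite{KK}; see \cite{DK,RT} for
homomorphism-closed queries outside Datalog. Those results do not provide a
first-order query. The refinements of the first-order counterexamples in
\cite{Stol,CF,Kup} give lower bounds against logics without recursion. Cavalar et
al.\ \cite{CGRSS} proved that some monotone functions in $\mathrm{AC}^0$ have no
monotone circuits of polynomial size. With a suitable encoding, this should give
another route to a lower bound for Datalog. It does not apply to \Ex{} and \Pos,
whose formulas need not have small circuits.

The closest earlier work is that of Grohe \cite{Grohe}. He proves that existential
preservation fails for transitive-closure logic and stratified fixed-point logic,
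and he reports that his method answers negatively a question of Rosen and
Weinstein on first-order sentences. We have not been able to check how that
question relates to the one listed as open in \cite{DS}. We therefore claim no
priority for the bare existence of an extension-preserved \FO{} sentence outside
\Dneg, or outside the existential finite-variable logic \EL. Each of the following
results goes beyond that statement.
\begin{enumerate}
\item There is a monotone \FO{} query that is definable neither in \Ex{} nor in
\Pos{} (Theorem~\ref{thm:main}). The bound for \Ex{} holds even with a built-in
linear order. Thus recursion repairs none of the three failed preservation
theorems.
\item The same happens on graphs. Some \FO-definable class of finite graphs is
closed under adding vertices and edges, but is definable neither in \Ex{} nor in
\Pos{} (Theorem~\ref{thm:graphs}).
\item Among sentences preserved under extensions, one universal quantifier
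suffices to leave \Dneg{} and existential \SOTC{} (Theorem~\ref{thm:one}). To leave
\EL{} or \Ex, two are necessary and sufficient (Proposition~\ref{prop:one} and
Theorem~\ref{thm:two}).
\end{enumerate}

Section~\ref{sec:prelim} defines the logics. Section~\ref{sec:query} constructs the
query, and Section~\ref{sec:lower} proves the lower bounds for it.
Section~\ref{sec:prefix} treats the number of universal quantifiers, and
Section~\ref{sec:concl} lists some remaining questions.

\section{Preliminaries}\label{sec:prelim}

Vocabularies are finite and relational. Structures $\mA,\mB$ have finite nonempty
domains $A,B$, and equivalence and preservation always refer to such structures. A
\emph{fact} of $\mA$ is an expression $R(\vec a)$ with $\vec a\in R^{\mA}$. An
element that occurs in no fact is \emph{isolated}. Graphs are undirected and have
no loops.

A \emph{query} is an isomorphism-closed class of structures. It is \emph{monotone}
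if, together with $\mA$, it contains every $\mB$ such that $A\subseteq B$ and all
facts of $\mA$ are facts of $\mB$. It is \emph{preserved under extensions} if this
holds whenever $\mA$ is an induced substructure of $\mB$.

\begin{definition}
A formula has \emph{width} $k$ if each of its subformulas has at most $k$ free
first-order variables. The logics \Ex{} and \Pos{} consist of the formulas of
finite width generated by the grammars
\begin{align*}
\Ex:\quad \psi &::= x=y \mid x\neq y\mid R(\vec x)\mid \neg R(\vec x)\mid
 \textstyle\bigwedge\Psi\mid\bigvee\Psi\mid\exists x\,\psi\mid\exists X\,\psi,\\
\Pos:\quad \psi &::= x=y \mid x\neq y\mid R(\vec x)\mid
 \textstyle\bigwedge\Psi\mid\bigvee\Psi\mid\exists x\,\psi\mid\forall x\,\psi.
\end{align*}
Here $\Psi$ is an arbitrary set of formulas, $X$ is a relation variable of any
arity, and $R$ is a relation symbol or a relation variable. By \Exf{} we denote the
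fragment of \Ex{} in which all conjunctions are finite.
\end{definition}

Without the rule $\exists X\,\psi$, the logic \Ex{} is \EL, up to renaming of
variables. The stages of a \Dneg{} program are defined by existential \FO{}
formulas of a fixed width (cf.\ \cite{KV}), so \Dneg{} is contained in \Exf.

By \emph{existential} \SOTC{} we mean the fragment of \SOTC{} with existential
quantifiers only and with negation only on atoms. In contrast to the collapsing
fragment of \cite{FVV}, its TC operators may bind first-order variables as well as
relation variables. It is also contained in \Exf. Indeed, the transitive closure of
$\theta(\vec X,\vec X')$ is $\bigvee_{m\geq1}\theta_m$, where $\theta_1\dfn\theta$ and
\[
\theta_{m+1}(\vec X,\vec X')\dfn
\exists\vec X''\big(\theta_m(\vec X,\vec X'')\land\theta(\vec X'',\vec X')\big),
\]
and the width of $\theta_m$ is bounded independently of $m$. Unfolding stages in
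the same way shows that \Pos{} contains \emph{positive fixed-point logic}, which
has both first-order quantifiers, least and greatest fixed points, and negation on
equalities only.

\section{A monotone first-order query}\label{sec:query}

Let $\tau$ consist of a unary symbol $\Min$, binary symbols $S$ and $L$, a $6$-ary
symbol $P$, and $8$-ary symbols $F_0$ and $F_1$. The first three will describe a
set of indices. The others will describe constraints on the choice of one element
for each index.

\subsection{Ladders}

Universal quantification over a definable set is not monotone, because the set may
grow. We need a set whose growth can be detected. The following device plays the
role of the order in Example~\ref{ex:tait}; compare the unbounded first-order
\Dneq{} query of Ajtai and Gurevich \cite{AG94}.

\begin{definition}
For an element $a$ of a $\tau$-structure, put $D(a)\dfn\{b\mid L(b,a)\}$. A
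\emph{ladder} is a nonempty sequence $a_1,\dots,a_m$ of distinct elements such that
$\Min(a_1)$ holds, $S(a_i,a_{i+1})$ holds for $i<m$, and
$\{a_1,\dots,a_i\}\subseteq D(a_i)$ for $i\leq m$. The ladder is \emph{exact} if all
these inclusions are equalities. Its \emph{index set} is $\{a_1,\dots,a_m\}$.
\end{definition}

When elements and facts are added, ladders remain ladders and inexact ladders
remain inexact. An exact ladder that ends in $a$ has index set $D(a)$.

\begin{lemma}\label{lem:ladder}
The properties ``an exact ladder ends in $a$'' and ``there is an inexact ladder''
are definable in \FO.
\end{lemma}
\begin{proof}
An exact ladder ends in $a$ if and only if the following hold: $a\in D(a)$;
$D(b)\subseteq D(a)$ for all $b\in D(a)$; $L$ is a reflexive linear order on $D(a)$;
the first element of this order satisfies $\Min$; and $S$ relates each element of
the order to the next one.

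All proper prefixes of a shortest inexact ladder are exact. Hence an inexact ladder
exists if and only if one of the following holds:
\begin{itemize}
\item some $a$ satisfies $\Min(a)$ and $D(a)\supsetneq\{a\}$;
\item an exact ladder ends in some $a$, and some $a'\notin D(a)$ satisfies
$S(a,a')$ and $D(a')\supsetneq D(a)\cup\{a'\}$.\qedhere
\end{itemize}
\end{proof}

\subsection{Equations, selections and clashes}

\begin{definition}
An \emph{equation} of a $\tau$-structure $\mA$ is a pair
$(b,\vec d)\in\{0,1\}\times A^4$ such that $F_b(\vec d,\vec y)$ holds for some
$\vec y\in A^4$. It is \emph{odd} if $b=1$, and it is \emph{over} $I\subseteq A$ if
$\vec d\in I^4$. A function $f\colon I\to\{0,1\}$ \emph{satisfies} an equation
$(b,\vec d)$ over $I$ if $f(d_1)+\dots+f(d_4)\equiv b\pmod 2$. An \emph{occurrence}
of an element $d$ is an equation $(b,\vec d)$ together with a position $i$ such
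that $d_i=d$.

The structure is \emph{crowded} if it has two distinct odd equations, or if some
element has three distinct occurrences. A set $I$ is \emph{full} if the equations
over $I$ include an odd one and contain at least two occurrences of every element
of $I$.
\end{definition}

The next observation is the parity argument of Tseitin \cite{Tseitin}.

\begin{lemma}\label{lem:parity}
If $\mA$ is not crowded and $I$ is full, then no $f\colon I\to\{0,1\}$ satisfies all
equations over $I$.
\end{lemma}
\begin{proof}
Among the equations over $I$, every element of $I$ has exactly two occurrences and
exactly one equation is odd. Their sum is $0\equiv1\pmod 2$.
\end{proof}

\begin{definition}
A \emph{selection} on $I\subseteq A$ is a function $\sigma\colon I\to A$ such that
\begin{enumerate}[a.]
\item for all $c,d\in I$ there are $w_0,w_1$ with
$P(c,d,\sigma(c),\sigma(d),w_0,w_1)$, and
\item $F_b(\vec d,\sigma(d_1),\dots,\sigma(d_4))$ holds for every equation
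$(b,\vec d)$ over $I$.
\end{enumerate}
An element $x$ is a \emph{candidate} for $c\in I$ if for every $d\in I$ there are
$y,w_0,w_1$ with $P(c,d,x,y,w_0,w_1)$.
\end{definition}

The existence of a selection is a second-order condition. We will show that, unless
a certain pattern of bounded size occurs, a selection picks the only candidate for
each index. The pattern is defined by decoding bits as in Example~\ref{ex:hide}.
For $t,s\in\{0,1\}$, let
\[
\delta_{t,s}(c,x,x',d,y)\dfn\exists y'w_0w_1w_0'w_1'\,
\big(P(c,d,x,y,w_0,w_1)\land P(c,d,x',y',w'_0,w'_1)\land\eta_{t,s}\big),
\]
where $\eta_{t,0}$ is $w_t=w'_t$ and $\eta_{t,1}$ is $w_t\neq w'_t$. The next formula
states that the bits decoded at position $t$ violate an equation:
\[
\nu_t(c,x,x')\dfn
\bigvee_{\substack{b,s_1,\dots,s_4\in\{0,1\}\\ s_1+\dots+s_4\not\equiv b\ (\mathrm{mod}\ 2)}}
\exists\vec d\,\exists\vec y\,
\Big(F_b(\vec d,\vec y)\land\bigwedge_{i=1}^4\delta_{t,s_i}(c,x,x',d_i,y_i)\Big).
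\]
A structure has a \emph{clash} if it satisfies
$\exists c\,x\,x'\big(x\neq x'\land\nu_0(c,x,x')\land\nu_1(c,x,x')\big)$.

\begin{lemma}\label{lem:unique}
Suppose that $\mA$ is not crowded and has no clash. If $\sigma$ is a selection on a
full set $I$, then $\sigma(c)$ is the only candidate for $c$, for every $c\in I$.
\end{lemma}
\begin{proof}
By condition (a), $x\dfn\sigma(c)$ is a candidate for $c$. Suppose that $x'\neq x$ is
another one. For each $d\in I$, fix facts
\[
P(c,d,x,\sigma(d),u_{d,0},u_{d,1})\quad\text{and}\quad
P(c,d,x',y'_d,u'_{d,0},u'_{d,1}).
\]
Let $t\in\{0,1\}$. Put $f_t(d)\dfn0$ if $u_{d,t}=u'_{d,t}$, and $f_t(d)\dfn1$
otherwise. Then $\delta_{t,f_t(d)}(c,x,x',d,\sigma(d))$ holds for all $d\in I$. By
Lemma~\ref{lem:parity}, $f_t$ violates some equation $(b,\vec d)$ over $I$. By
condition (b), $F_b(\vec d,\sigma(d_1),\dots,\sigma(d_4))$ holds. Hence
$\nu_t(c,x,x')$ holds. As this is true for both values of $t$, the structure has a
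clash, a contradiction.
\end{proof}

\subsection{The query}

\begin{definition}
The query \Q{} consists of the $\tau$-structures in which at least one of the
following holds:
\begin{enumerate}[(Q1)]
\item there is an inexact ladder;
\item the structure is crowded;
\item the structure has a clash;
\item the index set of some ladder is full and admits a selection.
\end{enumerate}
\end{definition}

Adding or removing isolated elements affects none of these conditions. In database
terms, \Q{} is domain independent.

\begin{proposition}\label{prop:query}
The query \Q{} is monotone and definable in \FO.
\end{proposition}
\begin{proof}
Let $\mA\in\Q$, and let $\mB$ arise from $\mA$ by adding elements and facts. We have
already noted that (Q1) passes from $\mA$ to $\mB$. So do (Q2) and (Q3), since they
are expressed by existential sentences in which only equalities are negated.

Suppose that $\mA$ satisfies (Q4) with index set $I$ and selection $\sigma$. In $\mB$
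the set $I$ is still the index set of a ladder, and it is still full. If $\mB$ has
an equation over $I$ that $\mA$ lacks, then some element of $I$ gains a third
occurrence, so $\mB$ satisfies (Q2). Otherwise $\sigma$ is a selection in $\mB$, so
$\mB$ satisfies (Q4). Thus \Q{} is monotone.

By Lemma~\ref{lem:ladder}, condition (Q1) is first-order, and so is the following
one.
\begin{quote}
(Q4$'$) An exact ladder ends in some $a$, the set $I=D(a)$ is full, every $c\in I$
has exactly one candidate, and the function that maps each $c\in I$ to its
candidate is a selection.
\end{quote}
Clearly (Q4$'$) implies (Q4). If (Q1), (Q2) and (Q3) all fail, then (Q4) implies
(Q4$'$) by Lemma~\ref{lem:unique}. Hence the disjunction of (Q1), (Q2), (Q3) and
(Q4$'$) is an \FO{} definition of \Q.
\end{proof}

\section{Monotone FO escapes existential and positive recursion}\label{sec:lower}

\subsection{Patching witnesses}

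We first state a patching principle, which resembles a step in \cite{FVV}. For
formulas without relation variables, the lemma below is the usual existential
pebble game argument \cite{KV,RW}. The projection $\pi$ ensures that the copies of a
quantified relation on different patches agree on their overlaps.

\begin{definition}
Let $\mA$ and $\mB$ be structures and $\pi\colon B\to A$ a function. A \emph{patch}
is a partial isomorphism $p$ from $\mA$ to $\mB$ such that $\pi(p(a))=a$ for all $a$
in its domain. A nonempty set $W$ of patches is \emph{$k$-extendible} if, for all
$p\in W$, all $Y\subseteq\mathrm{dom}(p)$ with $|Y|<k$, and all $a\in A$, some
$p'\in W$ is defined on $Y\cup\{a\}$ and agrees with $p$ on $Y$.
\end{definition}

\begin{lemma}\label{lem:patch}
If there is a $k$-extendible set of patches, then every \Ex-sentence of width $k$
that holds in $\mA$ also holds in $\mB$.
\end{lemma}
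\begin{proof}
Let $W$ be such a set. For a relation $R$ on $A$, let
$R^\pi\dfn\{\vec b\mid\pi(\vec b)\in R\}$. We show by induction on formulas $\psi$ of
width $k$ that
\[
\mA\models\psi(\vec R,\vec a)\quad\text{implies}\quad
\mB\models\psi(\vec R^{\pi},p(\vec a)),
\]
for all values $\vec R$ and $\vec a$ of the free variables and all $p\in W$ defined
on $\vec a$.

For equalities, atoms of the vocabulary and their negations, this holds because $p$
is a partial isomorphism. For literals with a relation variable, it holds because
$p(\vec a)\in R^\pi$ if and only if $\vec a\in R$. Conjunctions and disjunctions are
immediate. If $R$ witnesses $\exists X\,\theta$ in $\mA$, then $R^\pi$ witnesses it in
$\mB$.

Finally, let $a$ witness $\exists y\,\theta$ in $\mA$. We may assume that $y$ is free
in $\theta$, so $\vec a$ has fewer than $k$ entries. Choose $p'\in W$ that is defined
on $a$ and agrees with $p$ on $\vec a$. By the induction hypothesis, $p'(a)$ is a
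witness in $\mB$.
\end{proof}

\subsection{Separation on relational structures}

Let $n\geq3$. Consider the toroidal grid with vertex set $\Z_n\times\Z_n$, and let
$I$ be its set of edges. For a vertex $v$, let $\vec d(v)$ list the four edges at $v$
in some fixed order. Put $b(v)\dfn1$ if $v=(0,0)$, and $b(v)\dfn0$ otherwise. We call
$(b(v),\vec d(v))$ the \emph{equation of $v$}.

\begin{definition}
The domain of $\mB_n$ consists of $I$ and of distinct new elements $x_d^s$ and
$w_{c,d,j}^s$, for $c,d\in I$ and $j,s\in\{0,1\}$. The relation $L$ is a reflexive
linear order on $I$, the relation $S$ is its successor relation, and $\Min$ holds of
its first element only. The remaining facts are
\begin{itemize}
\item $P\big(c,d,x_c^t,x_d^s,w_{c,d,0}^{(1-t)s},w_{c,d,1}^{ts}\big)$, for all
$c,d\in I$ and $t,s\in\{0,1\}$;
\item $F_{b(v)}\big(d_1,\dots,d_4,x_{d_1}^{s_1},\dots,x_{d_4}^{s_4}\big)$, for every
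vertex $v$ with $\vec d(v)=(d_1,\dots,d_4)$ and all bits with
$s_1+\dots+s_4\equiv b(v)\pmod 2$.
\end{itemize}
Let $\pi$ be the function that erases superscripts. The structure $\mA_n$ is the
image of $\mB_n$ under $\pi$. Thus its domain consists of $I$ and the elements $x_d$
and $w_{c,d,j}$, and its facts are the images of the facts of $\mB_n$.
\end{definition}

\begin{lemma}\label{lem:AB}
We have $\mA_n\in\Q$ and $\mB_n\notin\Q$.
\end{lemma}
\begin{proof}
In both structures, the ladders are the nonempty initial segments of $I$ and they
are exact. The equations are those of the vertices. Hence (Q1) and (Q2) fail in
both structures, and $I$ is full. In $\mA_n$ the function $d\mapsto x_d$ is a
selection on $I$, so $\mA_n\in\Q$.

Let $\sigma$ be a selection on a full set $I'\subseteq I$ in $\mB_n$. By condition (a),
it has the form $\sigma(d)=x_d^{f(d)}$. By condition (b), $f$ satisfies all equations
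over $I'$. This contradicts Lemma~\ref{lem:parity}, so (Q4) fails in $\mB_n$.

Suppose that $c,x,x'$ witness a clash in $\mB_n$. Both $x$ and $x'$ are third entries
of $P$-facts that begin with $c$. Hence $x=x_c^t$ and $x'=x_c^{1-t}$ for some $t$.
Consider any two facts
\[
P(c,d,x_c^t,x_d^{s},w_0,w_1)\quad\text{and}\quad P(c,d,x_c^{1-t},y',w'_0,w'_1).
\]
By construction, $w_t=w_{c,d,t}^{s}$ and $w'_t=w_{c,d,t}^{0}$. Therefore
$\delta_{t,s}(c,x,x',d,y)$ implies $y=x_d^s$, for both values of $s$. The superscripts
in every $F_b$-fact sum to $b$ modulo $2$. So $\nu_t(c,x,x')$ is false, a
contradiction. Thus (Q3) fails as well.
\end{proof}

The equations of the grid are unsatisfiable but locally consistent. This is a
standard fact \cite{CFI,ABD}, and we include its short proof.

\begin{lemma}\label{lem:local}
Let $n>2m$. There is a nonempty set $\mathcal F$ of partial functions from $I$ to
$\{0,1\}$ with the following properties.
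\begin{enumerate}[i.]
\item No $f\in\mathcal F$ violates an equation over $\mathrm{dom}(f)$.
\item Every restriction of a member of $\mathcal F$ is in $\mathcal F$.
\item If $f\in\mathcal F$, $\mathrm{dom}(f)\subseteq J\subseteq I$ and $|J|\leq m$, then
$f$ has an extension in $\mathcal F$ with domain $J$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a vertex $v$ \emph{clear} of $J\subseteq I$ if no edge of $J$ has an endpoint in
the row or the column of $v$. If $|J|\leq m$, such a vertex exists because $n>2m$.
Put $f$ into $\mathcal F$ if it is a restriction of some $g\colon I\to\{0,1\}$ that
violates the equation of exactly one vertex $v$, where $v$ is clear of
$\mathrm{dom}(f)$. The zero function shows that the empty function is in $\mathcal F$.
Properties (i) and (ii) are immediate.

For (iii), let $g$ and $v$ be as above, and choose $v'$ clear of $J$. Walk from $v$
along its row to the column of $v'$, and then along that column to $v'$. This path
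contains no edge of $\mathrm{dom}(f)$. Flipping $g$ on the path gives an extension of
$f$ that violates only the equation of $v'$. Its restriction to $J$ is in
$\mathcal F$.
\end{proof}

\begin{theorem}\label{thm:main}
The monotone first-order query \Q{} is definable neither in \Ex{} nor in \Pos. In
particular, it is not definable in \Dneg, in \EL, in existential \SOTC, or in
positive fixed-point logic.
\end{theorem}
\begin{proof}
Fix $k\geq1$ and $n>4k$, and take $\mathcal F$ from Lemma~\ref{lem:local} with $m=2k$.
We show that no sentence of width $k$ in either logic defines \Q.

The \emph{support} of an element of $I$ is empty, that of $x_d$ is $\{d\}$, and that
of $w_{c,d,j}$ is $\{c,d\}$. An element $e$ of $\mB_n$ has the same support as
$\pi(e)$. We say that $f\in\mathcal F$ \emph{covers} an element if
$\mathrm{dom}(f)$ contains its support. Supports have at most two members, so (ii)
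and (iii) yield the following.
\begin{quote}
$(*)$ If $f\in\mathcal F$ covers a set $Y$ of fewer than $k$ elements and $e$ is any
element, then some $f'\in\mathcal F$ covers $Y\cup\{e\}$ and agrees with $f$ on the
supports of the members of $Y$.
\end{quote}

\emph{The logic \Ex.} For $f\in\mathcal F$, define $p_f$ on the elements of $\mA_n$
covered by $f$ as follows:
\[
d\mapsto d,\qquad x_d\mapsto x_d^{f(d)},\qquad
w_{c,d,0}\mapsto w_{c,d,0}^{(1-f(c))f(d)},\qquad
w_{c,d,1}\mapsto w_{c,d,1}^{f(c)f(d)}.
\]
The function $p_f$ maps the facts of $\mA_n$ within its domain to facts of $\mB_n$.
For $F_0$ and $F_1$ this is property (i), and for the other relations it holds by
construction. Conversely, $\pi$ maps facts to facts and inverts $p_f$. Hence $p_f$ is
a patch. The value $p_f(a)$ depends only on the restriction of $f$ to the support of
$a$. So, by $(*)$, the set $\{p_f\mid f\in\mathcal F\}$ is $k$-extendible. By
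Lemmas~\ref{lem:patch} and~\ref{lem:AB}, no \Ex-sentence of width $k$ defines \Q.

\emph{The logic \Pos.} Let $\mA_n^+$ have the same domain as $\mB_n$. Its facts are
those of $\mA_n$, with the superscript $0$ attached to every element outside $I$. It
is a copy of $\mA_n$ with additional isolated elements, so $\mA_n^+\in\Q$.

For $f\in\mathcal F$, define a permutation $q_f$ of the elements of $\mB_n$ covered by
$f$. It fixes $I$ pointwise. For $a\in A_n\setminus I$ with $p_f(a)=a^r$, it maps $a^s$
to $a^{s+r\bmod 2}$. Then $q_f$ preserves supports, and $q_f(e)$ depends only on the
restriction of $f$ to the support of $e$. Since $q_f(a^0)=p_f(a)$, it maps the facts
of $\mA_n^+$ within its domain to facts of $\mB_n$.

\smallskip\noindent\textbf{Claim:} If $\psi$ is a \Pos-formula of width $k$ and
$f\in\mathcal F$ covers $\vec a$, then $\mA_n^+\models\psi(\vec a)$ implies
$\mB_n\models\psi(q_f(\vec a))$.

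\smallskip\noindent\textbf{Proof of the claim:} We use induction on $\psi$. The cases
of literals follow from the properties of $q_f$, and those of the connectives are
immediate. For a quantifier we may assume that the quantified variable occurs free
in its scope, so $\vec a$ has fewer than $k$ entries. If $e$ witnesses
$\exists y\,\theta$ in $\mA_n^+$, take $f'$ from $(*)$; then $q_{f'}(e)$ is a witness
in $\mB_n$. Now suppose that $\mA_n^+\models\forall y\,\theta(\vec a,y)$, and let
$e\in B_n$. Take $f'$ from $(*)$. We have
$\mA_n^+\models\theta(\vec a,q_{f'}^{-1}(e))$, and the induction hypothesis gives
$\mB_n\models\theta(q_f(\vec a),e)$. This proves the claim.

\smallskip
Thus every \Pos-sentence of width $k$ that holds in $\mA_n^+\in\Q$ also holds in
$\mB_n\notin\Q$.
\end{proof}

\begin{corollary}
No \Ex-sentence defines \Q{} on all linearly ordered $\tau$-structures, even if it
may refer to the order.
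\end{corollary}
\begin{proof}
Order $A_n$ arbitrarily, and order $B_n$ so that $\pi$ is weakly increasing. Each
$p_f$ then preserves the order, so it is still a patch.
\end{proof}

\begin{corollary}
Some \FO{} sentence is preserved under surjective homomorphisms but is not
equivalent to any \Pos-sentence.
\end{corollary}
\begin{proof}
Let $\varphi$ define \Q, let $N$ be a new binary symbol, and consider
\[
\exists x\,N(x,x)\ \lor\ \big(\forall x\forall y\,(x=y\lor N(x,y))\land\varphi\big).
\]
A surjective homomorphism from a model of this sentence either has an $N$-loop in
its target or is bijective. In both cases the target is a model, since $\varphi$ is
monotone. If the sentence had an equivalent in \Pos, replacing $N$ by $\neq$ would
give a \Pos-definition of \Q.
\end{proof}

\subsection{Separation on graphs}

\begin{theorem}\label{thm:graphs}
There is an \FO-definable class of finite graphs that is closed under adding
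vertices and edges, and that is definable on finite graphs neither in \Ex{} nor
in~\Pos.
\end{theorem}
\begin{proof}
List the symbols of $\tau$ as $R_1,\dots,R_6$, with arities $r_i\leq8$. We encode a
$\tau$-structure $\mA$ by a graph $G(\mA)$. Every $a\in A$ is a vertex, and it forms a
triangle with two private vertices. For every $i$ and every $\vec a\in A^{r_i}$ there
is a gadget. It consists of a new vertex $h$, called its \emph{hub}, a cycle of
length $i+3$ through $h$, and, for each $j\leq r_i$, an \emph{arm}: a path of length
$10+j$ from $h$ to $a_j$. All other vertices of the cycle and the arms are new. The
vertices of the gadget are always present, but its edges are present only if
$R_i(\vec a)$ holds.

Let $\rho_i(x_1,\dots,x_{r_i})$ state that some vertex $h$ of degree at least $3$ lies
on a cycle of length $i+3$, and that each $x_j$ has degree at least $3$, lies on a
triangle, and is joined to $h$ by a simple path of length $10+j$. This is an
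existential formula in which only equalities are negated.

We check that $\rho_i$ defines $R_i^{\mA}$ in $G(\mA)$. The vertices of degree at least
$3$ are the non-isolated elements of $\mA$ and the hubs of facts. Every cycle other
than the attached triangles and gadget cycles contains at least two arms, so it has
length at least $22$. Hence $h$ must be the hub of some fact $R_i(\vec a)$, and each
$x_j$ must lie in $A$. A simple path from a hub to an element of $A$ consists of an
odd number of arms, and three arms have total length at least $33$. So a path of
length $10+j\leq18$ is the $j$th arm of $h$, and $x_j=a_j$. The converse inclusion is
clear.

Let $\mathcal C$ be the class of graphs on whose vertex set the formulas
$\rho_1,\dots,\rho_6$ define a structure in \Q. By Proposition~\ref{prop:query},
$\mathcal C$ is \FO-definable and closed under adding vertices and edges. Since \Q{}
ignores isolated elements, $G(\mA)\in\mathcal C$ if and only if $\mA\in\Q$.

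Every vertex of $G(\mA)$ is given by a tag from a fixed finite set and an arbitrary
tuple over $A$, whose length is at most $8$ and is determined by the tag. For given
tags, equality and adjacency are defined in $\mA$ by quantifier-free formulas without
negation. A sentence about $G(\mA)$ can therefore be translated into a sentence about
$\mA$. An existential (universal) quantifier over vertices becomes a disjunction
(conjunction) over tags, followed by a block of quantifiers of the same kind. A
relation variable becomes one relation variable for each tuple of tags. The
translation multiplies the width by at most $8$, and it maps \Ex{} to \Ex{} and
\Pos{} to \Pos. A definition of $\mathcal C$ in either logic would thus contradict
Theorem~\ref{thm:main}.
\end{proof}

\section{Extension preservation and universal quantifiers}\label{sec:prefix}

We return to the question of Rosen and Weinstein in its original form, and determine
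how many universal quantifiers a prenex counterexample needs. An extension fixes all
facts about its elements. The certificate can therefore be stored directly, in a
relation whose tuples lie in no patch.

Let $\upsilon_0$ be a universal sentence over $\{\leq,S,\Min,\Max\}$ stating that
\begin{itemize}
\item $\leq$ is a total preorder;
\item $\Min$ holds only of least elements, and $\Max$ only of greatest elements;
\item $S(x,y)$ holds only if $x$ is strictly below $y$ and no element lies strictly
between them.
\end{itemize}
Distinct elements $z,z'$ are \emph{twins} if $z\leq z'\leq z$. As in
Example~\ref{ex:tait}, put
\[
\kappa_0\dfn\forall x\exists y\exists y'\,\big(\Min(y)\land(\Max(x)\lor S(x,y'))\big).
\]

\begin{lemma}\label{lem:twins}
Let $\mA\models\kappa_0$, and let $\mB\models\upsilon_0$ be a proper extension of $\mA$.
Then $\mA$ contains an $S$-path with fewer than $|A|$ steps from an element of $\Min$
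to an element of $\Max$, and $\mB$ contains twins.
\end{lemma}
\begin{proof}
Start at an element of $\Min$ in $\mA$ and follow $S$ within $\mA$ until $\Max$ is
reached. This is possible by $\kappa_0$, and it takes fewer than $|A|$ steps because
$S$ is strictly increasing. An element of $B\setminus A$ lies weakly between the ends
of the path, and it cannot lie strictly between two consecutive members. So it is a
twin of a member of the path.
\end{proof}

\subsection{One universal quantifier}

Rosen and Weinstein \cite{RW} obtained positive results for restricted prefixes. The
following simple inclusion is of that kind, and we prove it for completeness.

\begin{proposition}\label{prop:one}
Every $\exists^*\forall\exists^*$ sentence that is preserved under extensions is
equivalent to a sentence of \EL.
\end{proposition}
\begin{proof}
Let $\varphi=\exists\vec x\,\forall y\,\exists\vec z\,\psi$, where $\psi$ is
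quantifier-free and, without loss of generality, $\vec x$ is nonempty. Define
\[
\gamma_0(\vec x,y)\dfn(y=y),\qquad
\gamma_{i+1}(\vec x,y)\dfn\exists\vec z\,\Big(\psi\land\bigwedge_j\gamma_i(\vec x,z_j)\Big),
\qquad
\chi\dfn\exists\vec x\bigwedge_{i,j}\gamma_i(\vec x,x_j).
\]
The sentence $\chi$ has finite width, and $\varphi$ implies $\chi$. Conversely, let
$\vec a$ witness $\chi$ in $\mA$. The sets defined by $\gamma_i(\vec a,y)$ decrease to a
limit $U$, which contains $\vec a$. Every $y\in U$ has witnesses $\vec z$ in $U$. So the
substructure induced by $U$ satisfies $\varphi$, and by preservation $\mA$ does too.
\end{proof}

The infinite conjunction in this proof cannot be avoided. To show this we hide a
solution to constraints of the form $v\prec u\lor w\prec u$, whose satisfiability
problem is known not to be solvable in Datalog \cite{BK}. The claim in the proof is a
cops-and-robber argument \cite{ST}.

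\begin{theorem}\label{thm:one}
Some $\forall\exists^*$ sentence is preserved under extensions but is not equivalent
to any \Exf-sentence. In particular, it is not expressible in \Dneg{} or in
existential \SOTC.
\end{theorem}
\begin{proof}
Add binary symbols $G,H$ and a $4$-ary symbol $C$. Let $\upsilon_1$ be the universal
sentence stating that $\upsilon_0$ holds and that, for all twins $z,z'$, the relation
$v\prec u$ given by $C(z,z',v,u)$ is irreflexive and transitive and satisfies
\begin{equation}\label{eq:rank}
\forall u\,v\,w\,\big(G(u,v)\land H(u,w)\to v\prec u\lor w\prec u\big).
\end{equation}
Let $\kappa_1\dfn\kappa_0\land\forall u\exists v\exists w\,(G(u,v)\land H(u,w))$ and
$\varphi_1\dfn\neg\upsilon_1\lor\kappa_1$. This sentence has a prenex form with prefix
$\forall\exists^*$.

Let $\mA\models\varphi_1$, and suppose that a proper extension $\mB$ satisfies
$\upsilon_1$. Then $\mA$ satisfies $\upsilon_1$, and hence $\kappa_1$. By
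Lemma~\ref{lem:twins}, $\mB$ contains twins. Let $\prec$ be their strict partial order,
and let $u$ be $\prec$-minimal in $A$. As $u$ has a $G$-successor and an $H$-successor
in $A$, this contradicts \eqref{eq:rank}. Thus every proper extension of $\mA$
satisfies $\neg\upsilon_1$, and $\varphi_1$ is preserved under extensions.

Suppose that $\varphi_1$ is equivalent to an \Exf-sentence $\chi$ of width $k$. We may
assume that $\exists x\,(x=x)$ is a conjunct of $\chi$. Let $n>2k$, and let $\mA$ have
domain $\Z_n\times\Z_n$. Interpret $G$ as the cyclic step along rows and $H$ as the
cyclic step along columns. Interpret $\leq,S,\Min,\Max$ by a linear order with its
successor relation and its ends, and let $C$ be empty. Then $\mA\models\kappa_1$, so
$\mA\models\chi$.

Evaluate $\chi$ in $\mA$ from the top, keeping all conjuncts of each conjunction, one
true disjunct of each disjunction, and one witness for each quantifier. The
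resulting tree is well-founded and finitely branching, so it is finite.

We copy the first-order witnesses, going down the tree. At a node $\exists y\,\theta$
with $y$ free in $\theta$, the witness may equal the value of a free variable of
$\exists y\,\theta$. In that case we reuse the copy assigned to that variable.
Otherwise we assign to $y$ a fresh copy of the witness. Let $B$ be the set of all
copies, and let $\pi\colon B\to A$ map each copy to its original. The \emph{bag} of a
node is the set of copies assigned to its free variables. Bags have at most $k$
elements, $\pi$ is injective on each bag, and the nodes whose bags contain a given
element form a connected subtree.

Define $\mB$ on $B$ by taking the inverse images of $\leq,S,\Min,\Max$ under $\pi$. Let
$G(u,v)$ hold if $u$ and $v$ share a bag and $G(\pi(u),\pi(v))$ holds in $\mA$, and
define $H$ in the same way. The relation $C$ is defined below.

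\smallskip\noindent\textbf{Claim:} There is no nonempty $U\subseteq B$ in which every
element has both a $G$-successor and an $H$-successor that lie in $U$.

\smallskip\noindent\textbf{Proof of the claim:} Suppose that $U$ is such a set. Call
$u\in U$ \emph{clear} of a node if the row and the column of $\pi(u)$ avoid the
$\pi$-image of its bag. Choose a deepest node $r$ such that some $u\in U$ is clear of
$r$ and occurs in a bag of the subtree at $r$. Such a node exists because the root has
an empty bag. Since $u$ is not in the bag of $r$, it occurs in the subtree at a child
$r'$ of $r$.

As $n>2k$, some row and some column avoid the images of the bags of both $r$ and $r'$.
Starting at $u$, follow $G$ within $U$ until the image of the current element is in
that column. Then follow $H$ within $U$ until the image is in that row. No element of
this walk lies in the bag of $r$, and consecutive elements share a bag. By
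connectedness, all of them occur only in the subtree at $r'$. The last one is clear of
$r'$, which contradicts the choice of $r$. This proves the claim.

\smallskip
By the claim, $\mB\not\models\kappa_1$. Apply the claim repeatedly to the set of
elements not yet listed. This lists $B$ so that each $u$ comes after all its
$G$-successors or after all its $H$-successors. Let $C(z,z',v,u)$ hold if $z,z'$ are
twins and $v$ comes before $u$. Then $\mB\models\upsilon_1$, so
$\mB\not\models\varphi_1$.

Twins have the same image under $\pi$, so no bag contains twins. Hence $\pi$ is a
partial isomorphism on each bag. Interpret every quantified relation $R$ by $R^\pi$, as
in Lemma~\ref{lem:patch}. Then the literals at the leaves of the tree hold of the
copies, and so $\mB\models\chi$. This is a contradiction.
\end{proof}

\subsection{Two universal quantifiers}

\begin{theorem}\label{thm:two}
Some $\forall\forall\exists^*$ sentence is preserved under extensions but is not
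equivalent to any \Ex-sentence.
\end{theorem}
\begin{proof}
This time we hide an assignment of pigeons to holes. Add a binary symbol $E$ and a
$4$-ary symbol $C$ to the vocabulary of $\upsilon_0$. Given $z$ and $z'$, say that $u$
\emph{jumps} at $(v,v')$ if $S(v,v')\land\neg C(z,z',u,v)\land C(z,z',u,v')$. Let
$\upsilon_2$ be the universal sentence stating that $\upsilon_0$ holds and that, for all
twins $z,z'$,
\begin{enumerate}[a.]
\item $C(z,z',u,v)$ fails whenever $\Min(v)$ holds, and holds whenever $\Max(v)$ holds;
\item no $u,u'$ with $E(u,u')$ jump at the same pair.
\end{enumerate}
Let $\kappa_2\dfn\kappa_0\land\forall x\forall y\,(x=y\lor E(x,y))$ and
$\varphi_2\dfn\neg\upsilon_2\lor\kappa_2$. This sentence has a prenex form with prefix
$\forall\forall\exists^*$.

Let $\mA\models\varphi_2$, and suppose that a proper extension $\mB$ satisfies
$\upsilon_2$. Then $\mA\models\kappa_2$. Take the path and the twins given by
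Lemma~\ref{lem:twins}. By (a), every $u\in A$ jumps at some step of the path. There are
fewer than $|A|$ steps, so two distinct elements of $A$ jump at the same step. They are
related by $E$, which contradicts (b). Thus $\varphi_2$ is preserved under extensions.

For $n\geq2$, let $\mA$ have domain $\{1,\dots,n\}$, with its usual order, successor
relation and ends. Let $E$ be inequality and let $C$ be empty. Then
$\mA\models\kappa_2$. Let $\mB$ have domain $\{1,\dots,n\}\times\{1,\dots,n-1\}$, and let
$\pi$ be the first projection. Take the inverse images of $\leq,S,\Min,\Max$ under
$\pi$, and define
\begin{align*}
E\big((i,h),(i',h')\big)&\iff h\neq h',\\
C\big(z,z',(i,h),(i',h')\big)&\iff z,z'\text{ are twins and }i'>h.
\end{align*}
Condition (a) holds because $1\leq h<n$. The element $(i,h)$ jumps at $(v,v')$ only if
$\pi(v)=h$, so (b) holds. Thus $\mB\models\upsilon_2$. As $E((1,1),(2,1))$ fails,
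$\mB\not\models\varphi_2$.

For every partial injection $h$ from $\{1,\dots,n\}$ to $\{1,\dots,n-1\}$, the function
$i\mapsto(i,h(i))$ is a patch; note that its image contains no twins. These patches
form an $(n-1)$-extendible set, since a partial injection defined on at most $n-2$
points leaves a value unused. By Lemma~\ref{lem:patch}, no \Ex-sentence of width $n-1$
is equivalent to $\varphi_2$. As $n$ was arbitrary, the theorem follows.
\end{proof}

\section{Conclusion}\label{sec:concl}

On finite structures, recursion can replace neither negation nor universal
quantification in monotone first-order queries. We close with three questions.
\begin{enumerate}
\item The sentences of Section~\ref{sec:prefix} are preserved under extensions, but they
are not monotone. How many universal quantifiers does a monotone sentence need in order
to leave \Dneq, or \Ex?
\item Our lower bound for \Q{} rests on linear equations modulo $2$, but the encoding of
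Example~\ref{ex:hide} is not tied to them. Is every monotone \FO{} query expressible in
some natural extension of \Dneq{} by monotone polynomial-time operators, such as
unsolvability of systems of linear equations or inequalities?
\item The complement of the class in Theorem~\ref{thm:graphs} is \FO-definable and closed
under subgraphs. Can the theorem hold with a complement that is nowhere dense?
\end{enumerate}

\end{document}
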